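\documentclass{article}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of the Molchanov--Vainberg theorem on perturbations of the Anderson Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Schr\"odinger operator with a Bernoulli random potential is perturbed by a non-random potential $-w(x)\leq 0$. Molchanov and Vainberg showed that the negative spectrum changes from finite to infinite when $w$ has the order $\ln^{-2/d}|x|$. We give an elementary proof, with explicit constants that do not depend on the height or the density of the random potential, and we correct a normalizing factor in the original statement. The proof rests on counting columns of cells and on the Poincar\'e inequality in a cube. A separate last section gives the exact borderline constant in every dimension.
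\end{abstract}

{\it 2020 MSC:} 35J10, 35P15, 47B80, 60H25.

\section{Introduction.}
This note concerns the number of bound states that a slowly decaying attractive potential creates in a repulsive random medium. Divide $R^d$, $d\geq1$, into the \textit{cells} $Q_n=n+[0,1)^d$, $n\in Z^d$, and let
\[
H_0=-\Delta+hV(x,\omega),\qquad V(x,\omega)=\sum_{n\in Z^d}\varepsilon_nI_{Q_n}(x),\qquad h>0.
\]
The variables $\varepsilon_n$ are independent, and
\[
P\{\varepsilon_n=1\}=p,\qquad P\{\varepsilon_n=0\}=q=1-p,\qquad 0<p<1.
\]
A cell is \textit{black} if $\varepsilon_n=1$. A set on which $V=0$ is a \textit{clearing}.

Let $w\geq0$ be a continuous non-random function that tends to zero at infinity, and let
\[
H=-\Delta+hV(x,\omega)-w(x)
\]
act in $L^2(R^d)$. Since $H_0\geq0$, the spectrum of $H$ below zero is discrete. We write $N_0=N_0(w,\omega)$ for the number of eigenvalues $\lambda\leq0$ of $H$, counted with multiplicity, and $\langle N_0\rangle$ for its expectation. The borderline is described by the function
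\[
W(x)=\left(\frac{\nu}{\ln(2+|x|)}\right)^{2/d},\qquad \nu=\ln\frac1q.
\]
Our aim is a short proof of the main theorem of Molchanov and Vainberg \cite{MV}, in the following form.

\begin{theorem}\label{t}
Let $c_1=2^{-12}$ and $c_2=5\pi^2d$. For all $h>0$ and $0<p<1$:

a) if $w(x)\leq c_1W(x)$ for large $|x|$, then $\langle N_0\rangle<\infty$, and in particular $N_0<\infty$ $P$-a.s.;

b) if $w(x)\geq c_2W(x)$ for large $|x|$, then $N_0=\infty$ $P$-a.s.
\end{theorem}

\textbf{Remark 1.} In the arXiv text of \cite{MV} the comparison function is printed as
\[
\frac{1}{\ln^{2/d}(2+|x|)\,\ln 1/q}=\nu^{-1-2/d}\,W(x).
\]
For each fixed $q$ this only changes the constants. If the constants are to depend on $d$ alone, as claimed there, the power of $\nu$ has to be corrected. Indeed, for any fixed $c>0$ the function $c\nu^{-1-2/d}W$ satisfies condition b) above when $q$ is close to $1$, and condition a) when $q$ is close to $0$. So neither half of the printed statement holds uniformly in $q$, and Theorem \ref{t} is the uniform version. (The cells in \cite{MV} are centered at integer points. This shift multiplies $W$ by $1+o(1)$ and plays no role.)

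\textbf{Remark 2.} Theorem \ref{t} holds on the lattice $Z^d$ with the same constants; see the end of section 5.

\textbf{Remark 3.} With two more classical tools, the method closes the gap between $c_1$ and $c_2$.

\begin{theorem}\label{sharp}
Let $\mu$ be the lowest eigenvalue of the Dirichlet Laplacian in a ball of unit volume in $R^d$, and let $c_*=\mu d^{-2/d}$.

a) If $c<c_*$ and $w\leq cW$ for large $|x|$, then $N_0<\infty$ $P$-a.s.

b) If $c>c_*$ and $w\geq cW$ for large $|x|$, then $N_0=\infty$ $P$-a.s.
\end{theorem}
For $d=1$, where $c_*=\pi^2$, this is due to Holt, Molchanov and Vainberg \cite{HMV}. In higher dimensions the question of sharp constants is left open in \cite{S}.

Section 2 compares our argument with earlier ones. The whole proof of Theorem \ref{t} is in sections 3--5: a union bound in section 3, two inequalities in section 4, and bracketing in section 5. Section 6 proves Theorem \ref{sharp} and is not needed for Theorem \ref{t}.

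\section{Earlier approaches and large deviations.}
Part b) comes from large clearings, as in \cite{MV}. The difficulty is in part a). The Cwikel--Lieb--Rozenblum estimate, combined with the Donsker--Varadhan asymptotics \cite{DV}, gives $\langle N_0\rangle<\infty$ only for $w=O(\ln^{-\sigma}|x|)$ with $\sigma>1+2/d$; see \cite[section 2]{MV}. To reach the exponent $2/d$, Molchanov and Vainberg bound the percolation clusters of non-black cells and surround them by Neumann surfaces. They then estimate the ground states of the resulting random domains through the Faber--Krahn inequality. For small $p$ they first coarse-grain the medium. The constants in their eigenvalue estimates depend on $h$ and $p$.

We use Neumann bracketing on non-random cubes instead. This is the standard scheme in the theory of Lifshitz tails \cite{KM,Si}. There the lowest Neumann eigenvalue $\lambda_0$ in a cube of edge $L$ is estimated by the inequalities of Thirring or Temple. For our potential they give $\lambda_0\geq c\rho L^{-2}$, where $\rho$ is the fraction of black cells, and this degenerates as $p\to0$. Some loss is unavoidable if only $\rho$ is known. Let $d\geq3$, and let the black cells fill a corner cube of edge $s\leq L/4$. A test function that vanishes on this corner cube and equals one at distances greater than $s$ from it gives
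\begin{equation}\label{ex}
\lambda_0\leq C(d)\,s^{d-2}L^{-d}=C(d)\,\rho^{1-2/d}L^{-2}.
\end{equation}

The closest work is the recent paper of Safronov \cite{S}. It states, for $d\geq3$, the finiteness criterion with the factor $\nu^{2/d}$ and an explicit constant, along with quantitative bounds that we do not consider. It also uses non-random cubes. It shows that distant cubes contain at least about $dL^{d-1}$ black cells, and then compares the Neumann problem, by rearrangement, with a problem in a ball whose boundary layer carries the potential. We use no such comparison. By (\ref{ex}) with $s^d$ of order $L^{d-1}$, it cannot hold for an arbitrary black set. The finiteness criterion of \cite{S} does follow from Theorem \ref{sharp}.

Our simplification is to count \textit{columns} instead of cells. A single black cell controls a function along its whole column, and for every $p$ most long columns contain a black cell. So $\rho$ is replaced by $1/2$, and small and large $p$ are treated alike. Cutting a cube into columns was used by Klopp and Nakamura \cite{KN} for Lifshitz tails of generalized alloy models. The passage from a part of a cube to the whole cube in Lemma \ref{cube} is a standard use of the Poincar\'e inequality, which also appears in \cite[section 4]{MV}.

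\section{A counting lemma.}
A \textit{column} of length $l$ is a union of $l$ consecutive cells in the direction of the $x_1$-axis. It is \textit{occupied} if it contains a black cell, and \textit{empty} otherwise.

\begin{lemma}\label{count}
Among $m$ given disjoint columns, the empty ones have total volume at least $s$ with probability at most $2^mq^s$.
\end{lemma}
\textbf{Proof.} There are $2^m$ subfamilies. A subfamily of total volume at least $s$ consists of empty columns with probability at most $q^s$. This proves the lemma.

\medskip
Below, all cubes are unions of cells. A cube $Q$ of edge $L$ splits into $L^{d-1}$ columns of length $L$. Call $Q$ \textit{good} if at least half of them are occupied, and \textit{bad} otherwise. Since $4\ln2<3$, Lemma \ref{count} gives
\begin{equation}\label{bad}
P\{Q\text{ is bad}\}\leq2^{L^{d-1}}q^{L^d/2}\leq q^{L^d/4},\qquad L\geq3/\nu.
\end{equation}

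\section{Schr\"odinger operator in a column and in a cube.}
We write $\|u\|_D$ for the norm in $L^2(D)$ and put
\[
\mathcal E_D(u)=\int_D(|\nabla u|^2+hV|u|^2)\,dx.
\]
The subscript is omitted when $D=R^d$. The quadratic form of $H$ is $H[u]=\mathcal E(u)-\int w|u|^2dx$.

\begin{lemma}\label{col}
If $T$ is an occupied column of length $l\geq1/h$, then
\[
\|u\|_T^2\leq2l^2\mathcal E_T(u),\qquad u\in H^1(T).
\]
\end{lemma}
\textbf{Proof.} It suffices to consider smooth $u$. Let $f$ be its restriction to a segment $I$ of length $l$ that runs through $T$ parallel to the $x_1$-axis. This segment contains a unit interval $J$ on which $V=1$. By the Cauchy--Schwarz inequality,
\[
|f(s)|^2\leq2|f(t)|^2+2l\int_I|f'|^2,\qquad s\in I,\ t\in J.
\]
Integrating over $s$ and $t$ and using $lh\geq1$, we get
\[
\int_I|f|^2\leq2l\int_J|f|^2+2l^2\int_I|f'|^2\leq2l^2\int_I(|f'|^2+hV|f|^2).
\]
Integration over the cross-section of $T$ proves the lemma.

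\begin{lemma}\label{cube}
If $Q$ is a good cube of edge $L\geq1/h$, then
\[
\|u\|_Q^2\leq16L^2\mathcal E_Q(u),\qquad u\in H^1(Q).
\]
\end{lemma}
\textbf{Proof.} Let $G$ be the union of the occupied columns of $Q$. Write $u=a+v$, where the constant $a$ is the mean of $u$ over $Q$. Lemma \ref{col} and the Poincar\'e inequality $\|v\|_Q\leq\frac L\pi\|\nabla u\|_Q$ give
\[
\|u\|_G\leq\sqrt2\,L\,\mathcal E_Q(u)^{1/2},\qquad \|v\|_Q\leq\tfrac12L\,\mathcal E_Q(u)^{1/2}.
\]
Since $|G|\geq|Q|/2$, we have $\|a\|_Q\leq\sqrt2\|a\|_G\leq\sqrt2(\|u\|_G+\|v\|_Q)$. Therefore
\[
\|u\|_Q\leq\sqrt2\,\|u\|_G+(1+\sqrt2)\|v\|_Q\leq4L\,\mathcal E_Q(u)^{1/2},
\]
which proves the lemma.

\section{Proof of Theorem \ref{t}.}
\textit{Proof of part a).} Consider the layers
\[
S_k=[-2^{k+1},2^{k+1})^d\setminus[-2^k,2^k)^d.
\]
Let $r_k=(8dk\ln2/\nu)^{1/d}$, and let $L_k$ be the power of two with $r_k\leq L_k<2r_k$. Fix a non-random $k_0$ so that, for $k\geq k_0$,
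\[
\max(1,\,1/h,\,3/\nu)\leq L_k\leq2^k,\qquad w\leq c_1W\ \text{ on }S_k.
\]
Partition $R^d$ into the central cube $[-2^{k_0},2^{k_0})^d$ and cubes of edge $L_k$ that tile $S_k$, $k\geq k_0$.

Let $N(Q)$ be the number of non-positive eigenvalues of the Neumann problem for $H$ in $Q$. Then
\begin{equation}\label{br}
N_0\leq\sum_QN(Q).
\end{equation}
Indeed, if $0\neq u\in H^1(R^d)$ is orthogonal in every $Q$ to the corresponding $N(Q)$ eigenfunctions, then $H[u]>0$. The Neumann eigenvalues of $-\Delta$ in a cube of edge $L$ are $\pi^2|m|^2/L^2$, $m\in\{0,1,\dots\}^d$. Hence every cube satisfies
\[
N(Q)\leq C|Q|,\qquad C=(1+\sqrt{\max w}\,)^d.
\]

On $S_k$ we have $\ln(2+|x|)\geq k\ln2$. Since $8d\leq8^d$, this gives
\[
w\leq c_1\frac{(8d)^{2/d}}{r_k^2}<\frac{256\,c_1}{L_k^2}=\frac1{16L_k^2}.
\]
By Lemma \ref{cube}, $N(Q)=0$ for every good cube $Q\subset S_k$. By (\ref{bad}), a cube $Q\subset S_k$ is bad with probability at most $q^{r_k^d/4}=4^{-dk}$. Taking expectations in (\ref{br}) and using $|S_k|\leq2^{d(k+2)}$, we obtain
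\[
\langle N_0\rangle\leq C\,2^{d(k_0+1)}+C\sum_{k\geq k_0}2^{d(k+2)}\,4^{-dk}<\infty.
\]

\textit{Proof of part b).} Let
\[
D_n=(n^2,0,\dots,0)+[0,l_n)^d,\qquad l_n=\lfloor(\nu^{-1}\ln n)^{1/d}\rfloor.
\]
For large $n$ these cubes are disjoint, and $D_n$ is a clearing with probability $q^{l_n^d}\geq1/n$. By the second Borel--Cantelli lemma, $P$-a.s. infinitely many of them are clearings.

Uniformly on $D_n$ we have $l_n^2W\to2^{-2/d}\geq1/4$. So $w>\pi^2d/l_n^2$ on $D_n$ for large $n$. The number $\pi^2d/l_n^2$ is the lowest Dirichlet eigenvalue of $-\Delta$ in $D_n$. Thus, for each distant clearing $D_n$, the corresponding eigenfunction $u_n$, extended by zero, satisfies $H[u_n]<0$. These functions have disjoint supports, so $N_0=\infty$ by the min-max principle. Theorem \ref{t} is proved.

\medskip
\textit{The lattice case.} Replace cells by sites, integrals by sums and derivatives by differences. Neumann bracketing now means deleting the edges between different cubes, and $N(Q)\leq|Q|$. Lemmas \ref{count} and \ref{col} are unchanged. The first non-zero Neumann eigenvalue of a cube is $4\sin^2\frac{\pi}{2L}\geq4/L^2$, which is what Lemma \ref{cube} uses. In part b), the cubes $D_n$ are non-adjacent for large $n$, and the Dirichlet eigenvalue is $4d\sin^2\frac{\pi}{2l_n+2}<\pi^2d/l_n^2$. So the proof applies with the same constants.

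\section{The exact borderline.}
The constant $c_*$ is the one suggested by the asymptotics of Donsker--Varadhan \cite{DV} and Sznitman \cite{Sz}, whose results we do not use. Applying the Faber--Krahn inequality to level sets after coarse-graining is also a known idea; see \cite{DX,DFSX} for lattice obstacles. We need this inequality in the following form (see \cite{He}): if $D\subset R^d$ is bounded and open, then
\[
\|f\|\leq\mu^{-1/2}|D|^{1/d}\|\nabla f\|,\qquad f\in H_0^1(D).
\]

\begin{lemma}\label{fk}
Let $s,\delta>0$ and $|A|\leq s$. Then, for $f\in H^1(R^d)$,
\[
\|f\|\leq\mu^{-1/2}\big((1+\delta)s\big)^{1/d}\|\nabla f\|+(1+1/\delta)^{1/2}\|f\|_{R^d\setminus A}.
\]
\end{lemma}
\textbf{Proof.} By density we may take $f\in C_0^\infty$. Let $b>\|f\|_{R^d\setminus A}$ and $t=b/\sqrt{\delta s}$. By Chebyshev's inequality, the set $\{|f|>t\}$ has volume at most $s+b^2/t^2=(1+\delta)s$. Write
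\[
|f|=(|f|-t)_++\min(|f|,t).
\]
Apply the Faber--Krahn inequality to the first term. The squared norm of the second is at most $t^2s+b^2=(1+1/\delta)b^2$. Letting $b$ decrease to $\|f\|_{R^d\setminus A}$ proves the lemma.

\medskip
\textit{Proof of Theorem \ref{sharp}, part a).} Fix $\delta>0$ with $c<c_*(1+\delta)^{-4/d}$. For $k\geq0$ choose positive integers $l_k$ and $L_k$ such that $l_k$ divides $L_k$ and
\[
l_k\sim k^{1/(2d)},\qquad L_k\sim k^{1/d}\ln k,\qquad k\to\infty.
\]
Let $\theta(t)=\cos(\pi t/2)$ for $|t|\leq1$ and $\theta(t)=0$ otherwise. Then $\sum_{j\in Z}\theta(t-j)^2=1$ and $\sum_{j\in Z}\theta'(t-j)^2=\pi^2/4$ a.e. Put
\[
\chi_k(x)=\theta(\ln(1+|x|)-k),\qquad
\phi_{k,n}(x)=\chi_k(x)\prod_{i=1}^d\theta(x_i/L_k-n_i),\quad n\in Z^d,
\]
and discard those $\phi_{k,n}$ that vanish identically. For each $k$ there remain $O(e^{dk})$ of them. We have $\sum\phi_{k,n}^2=1$, and the bounded function
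\[
\Phi=\sum_{k,n}|\nabla\phi_{k,n}|^2=\frac{\pi^2}4\Big(\frac1{(1+|x|)^2}+d\sum_k\frac{\chi_k^2}{L_k^2}\Big)
\]
is $o(W)$ at infinity. Since $\sum\phi_{k,n}\nabla\phi_{k,n}=0$, the product rule gives the IMS localization formula
\begin{equation}\label{ims}
H[u]=\sum_{k,n}\Big(\mathcal E(\phi_{k,n}u)-\int(w+\Phi)|\phi_{k,n}u|^2dx\Big).
\end{equation}

The function $\phi_{k,n}$ vanishes outside the cube $\Lambda_{k,n}=L_k(n+[-1,1)^d)$. Split this cube into $(2L_k)^d/l_k=o(k)$ columns of length $l_k$, and let $A_{k,n}$ be the union of the empty ones. Put $s_k=(1+\delta)dk/\nu$. By Lemma \ref{count},
\[
P\{|A_{k,n}|\geq s_k\text{ for some }n\}\leq O(e^{dk})\,2^{o(k)}q^{s_k}=e^{-\delta dk+o(k)}.
\]
By the Borel--Cantelli lemma, $P$-a.s. $|A_{k,n}|<s_k$ for all large $k$ and all $n$.

For such $k$ let $f=\phi_{k,n}u$. Lemma \ref{col} gives $\|f\|^2_{R^d\setminus A_{k,n}}\leq2l_k^2\mathcal E(f)$. Since $l_k=o(s_k^{1/d})$, Lemma \ref{fk} yields
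\[
\mathcal E(f)\geq\big(c_*(1+\delta)^{-4/d}-o(1)\big)(\nu/k)^{2/d}\|f\|^2,
\]
uniformly in $n$ and $u$. On the support of $\chi_k$ we have $w+\Phi\leq(c+o(1))(\nu/k)^{2/d}$. Hence every term of (\ref{ims}) with $k\geq k_0(\omega)$ is positive unless $\phi_{k,n}u=0$.

Only finitely many terms remain. Each is the form of the Dirichlet problem for $H-\Phi$ in $\Lambda_{k,n}$, evaluated at $\phi_{k,n}u$. It has the same positivity property once $\phi_{k,n}u$ is orthogonal to finitely many eigenfunctions. Thus $H[u]>0$ for all $u\neq0$ in a subspace of finite codimension, and $N_0<\infty$.

\medskip
\textit{Proof of part b).} Fix $\delta\in(0,1)$ with $c>c_*(1-\delta)^{-2/d}$, and now put $s_k=(1-\delta)dk\ln2/\nu$. For large $k$, place $\lfloor2^k/k^2\rfloor^d$ disjoint cubes of edge $k^2$ in $[2^k,2^{k+1})^d$, and put a ball of volume $s_k$ at the center of each. No cell meets two of these balls, and each ball meets $(1+o(1))s_k$ cells. So the balls are clearings independently, with probabilities $2^{-(1-\delta+o(1))dk}$.

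The sum of these probabilities over all the balls diverges. Hence $P$-a.s. infinitely many of them are clearings. The lowest Dirichlet eigenvalue of $-\Delta$ in such a ball is
\[
\mu s_k^{-2/d}=\big(c_*(1-\delta)^{-2/d}+o(1)\big)W(x),\qquad x\in[2^k,2^{k+1})^d,
\]
which is less than $w(x)$ for large $k$. As in section 5, $N_0=\infty$. Theorem \ref{sharp} is proved.

\begin{thebibliography}{99}

\bibitem{DFSX} J. Ding, R. Fukushima, R. Sun, C. Xu, Biased random walk conditioned on survival among Bernoulli obstacles: subcritical phase, arXiv:1904.07433.

\bibitem{DX} J. Ding, C. Xu, Localization for random walks among random obstacles in a single Euclidean ball, arXiv:1807.08168.

\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, Asymptotics for the Wiener sausage, Comm. Pure Appl. Math. 28 (1975), 525--565.

\bibitem{He} A. Henrot, Extremum Problems for Eigenvalues of Elliptic Operators, Birkh\"auser, 2006.

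\bibitem{HMV} J. Holt, S. Molchanov, B. Vainberg, Non-random perturbations of the Anderson Hamiltonian in the 1-D case, arXiv:1205.1038.

\bibitem{KM} W. Kirsch, F. Martinelli, Large deviations and Lifshitz singularity of the integrated density of states of random Hamiltonians, Comm. Math. Phys. 89 (1983), 27--40.

\bibitem{KN} F. Klopp, S. Nakamura, Lifshitz tails for generalized alloy type random Schr\"odinger operators, arXiv:0903.2105.

\bibitem{MV} S. Molchanov, B. Vainberg, Non-random perturbations of the Anderson Hamiltonian, J. Spectr. Theory 1 (2011), 179--195; arXiv:1002.4220.

\bibitem{S} O. Safronov, On the emergence of discrete spectrum for weakly disordered Schr\"odinger operators, arXiv:2606.20505.

\bibitem{Si} B. Simon, Lifschitz tails for the Anderson model, J. Stat. Phys. 38 (1985), 65--76.

\bibitem{Sz} A.-S. Sznitman, Brownian Motion, Obstacles and Random Media, Springer, 1998.

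\end{thebibliography}

\end{document}
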